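\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbf{C}}
\newcommand{\G}{\mathbf{\Gamma}}
\newcommand{\g}{\gamma}
\newcommand{\hh}{H_{1,k,c}(\G_N)}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\wa}{\mathbf{a}}
\newcommand{\wb}{\mathbf{b}}
\newcommand{\vn}{\vec{N}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Id}{Id}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title{Deforming finite dimensional representations of wreath product
symplectic reflection algebras: a short proof}
\author{Claude}
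\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and main result}

In this paper we give a short proof of a theorem of Montarani (\cite{M}, Theorem 1.3), which generalizes a theorem of Etingof and Montarani (\cite{EM}). It concerns the symplectic reflection algebra $\hh$ of $\G_N=S_N\ltimes\Gamma^N$, with $\Gamma\subset SL(2,\C)$ finite. Certain irreducible representations are built at $k=0$ from $r$ representations of the rank one algebra and $r$ rectangular Young diagrams. The theorem says that they deform along an explicit subspace of codimension $r$ in the space of parameters.

We know of two earlier proofs. The one in \cite{EM,M} works with Hochschild cohomology. It rests on the Poincar\'e--Birkhoff--Witt theorem of \cite{EG}, on Van den Bergh duality (\cite{VB}), and on the results of \cite{CBH} about the ideals and simple modules of the rank one algebra. It produces an unknown formal subscheme of parameters, which is identified afterwards. Gan (\cite{Ga}) passes to a Morita equivalent quiver algebra and obtains the deformation from reflection functors, whose construction takes up most of his paper. He also shows that the hypotheses of the theorem are necessary.

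None of these tools is used here. Specifically, we write the defining relations as one equation $\rho^2=\kappa$ in a finite dimensional graded algebra in which $\kappa$ is central. For every $\rho$, solution or not, the error $\rho^2-\kappa$ commutes with $\rho$. Moreover certain traces of the error do not depend on $\rho$, and they are the equations of the subspace in the theorem. These two facts let us remove the error order by order. Everything we need about rank one follows from a single character sum.

Several ideas are borrowed. The trace conditions, and the use of the K\"unneth formula together with the branching rule, come from \cite{EM,M}. Our complex is the one given by the Koszul resolution of \cite{EG}, Section 2, and the centrality of $\kappa$ is a form of the Jacobi identity found there; we do not need the exactness of that resolution. Encoding relations as a quadratic equation in a graded algebra is classical (\cite{NR,P}). Formula (\ref{euler}) below is Crawley-Boevey's formula for $\dim\Ext^1$ (\cite{CB}, Lemma 1; \cite{CBK}, Section 2.2), written with characters. We prove all of these in the form we use.

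\subsection{The wreath product algebra}

Let $L=\C x\oplus\C y$ have the symplectic form $\omega_L$ with $\omega_L(x,y)=1$, and let $\Gamma\subset Sp(L)$ be finite. The group $\G_N$ acts on $V=L^{\oplus N}$. A subscript $p$ places an element of $L$ or $\C[\Gamma]$ in position $p$. We write $\omega_p$ for the form $\omega_L$ on the $p$-th summand, $\omega=\sum_p\omega_p$, and $s_{pq}$ for a transposition.

The set $\mathcal S$ of symplectic reflections, that is, of $s\in\G_N$ with $1-s$ of rank $2$, consists of the elements $s_{pq}\g_p\g_q^{-1}$ and the elements $\g_p$ with $\g\ne1$. A class function on $\mathcal S$ takes one value $k$ on the former and values $c_\g$ on the latter. Let $C(\mathcal S)$ be the space of these pairs $(k,c)$; for $N=1$ there is no $k$. For $s\in\mathcal S$ let $\omega_s$ be the $2$-form with radical $\Ker(1-s)$ that agrees with $\omega$ on $(1-s)V$. Put
$$
\kappa=\kappa_{k,c}=\omega\otimes1+\sum_{s\in\mathcal S}(k,c)(s)\;\omega_s\otimes s\ \in\ \wedge^2V^*\otimes\C[\G_N].
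$$

\begin{defi}[\cite{EG}]
The algebra $\hh$ is generated by $\G_N$ and $V$, with relations $gvg^{-1}=g(v)$ and $[u,v]=\kappa(u,v)$ for $g\in\G_N$ and $u,v\in V$.
\end{defi}

The number $\omega_s(x_p,y_p)$ is $1$ for $s=\g_p$, is $\frac12$ for $s=s_{pq}\g_p\g_q^{-1}$, and is $0$ for the other reflections. Hence, as in \cite{GG},
\begin{equation}\label{R1}
\kappa(x_p,y_p)=\lambda_p+\frac k2\sum_{q\ne p}\sum_{\g\in\Gamma}s_{pq}\g_p\g_q^{-1},
\qquad \lambda=1+\sum_{\g\neq1}c_\g\g .
\end{equation}
The rank one algebra $H_{1,c}(\Gamma)$ has the relation $[x,y]=\lambda$, and $H_{1,0,c}(\G_N)=S_N\sharp H_{1,c}(\Gamma)^{\otimes N}$.

\subsection{The main result}

Fix $c_0$ and put $B=H_{1,c_0}(\Gamma)$. Let $Y_1,\dots,Y_r$ be pairwise non-isomorphic finite dimensional irreducible $B$-modules, with $\Gamma$-characters $\chi_1,\dots,\chi_r$. Write $N=N_1+\dots+N_r$ with $N_i\geq1$. Let $W_i$ be an irreducible $S_{N_i}$-module whose Young diagram is a rectangle with $l_i$ rows and $m_i$ columns. Then $W=W_1\otimes\dots\otimes W_r$ is an irreducible module over $S_{\vn}=S_{N_1}\times\dots\times S_{N_r}$. We consider the $H_{1,0,c_0}(\G_N)$-module
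$$
M_{c_0}=\Ind_{S_{\vn}\sharp B^{\otimes N}}^{S_N\sharp B^{\otimes N}}
\bigl(W\otimes Y_1^{\otimes N_1}\otimes\dots\otimes Y_r^{\otimes N_r}\bigr),
$$
and write $M$ for the underlying $\G_N$-module. Let $\HH\subset C(\mathcal S)$ be the set of common zeros of the affine functions
$$
h_i(k,c)=\dim Y_i+\frac k2|\Gamma|(m_i-l_i)+\sum_{\g\ne1}c_\g\chi_i(\g),\qquad i=1,\dots,r.
$$

Let $\widetilde X$ be the space of pairs consisting of a parameter $(k,c)$ and an extension of $M$ to an irreducible $\hh$-module. The reductive group $G=\Aut_{\G_N}(M)/\C^*$ acts freely on it. The moduli space of such representations is the base $X$ of the principal $G$-bundle $\widetilde X\to X$ (\cite{Lu}). Let $f:X\to C(\mathcal S)$ record the parameter.

\begin{thm}[\cite{M}]\label{main}
Assume that $\Ext^1_B(Y_i,Y_j)=0$ for $i\ne j$. Then $\HH$ has codimension $r$, and the following hold.

(i) The module $M_{c_0}$ has a unique formal deformation to a representation of $\hh$ along $\HH$, and it has none in any other direction.

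(ii) The image of $f$ lies in $\HH$, and $f:X\to\HH$ is \'etale at $M_{c_0}$. On the formal neighborhood of this point it gives the deformation in (i).

(iii) For all $(k,c)$ in a nonempty Zariski open subset of $\HH$, the algebra $\hh$ has an irreducible representation whose restriction to $\G_N$ is isomorphic to $M$.
\end{thm}

Here $c_0$ is any parameter for which the $Y_i$ exist. Part (i) is made precise in Proposition \ref{deform}. The hypothesis on $\Ext^1$ is in force from now on.

\section{Tools for the proof of Theorem \ref{main}}

\subsection{Rectangular Young diagrams}

\begin{lem}\label{rect}
The stabilizer in $S_{N_i}$ of any index $p$ acts irreducibly on $W_i$, and $\sum_{q\ne p}s_{pq}\in\C[S_{N_i}]$ acts on $W_i$ by $m_i-l_i$.
\end{lem}

\begin{proof}
We may take $p=N_i$. A rectangle has only one removable cell, so the first claim is the branching rule. The Jucys--Murphy element $\sum_{q<p}s_{pq}$ acts by the content of that cell, which is $m_i-l_i$ (see \cite{OV} for both facts).
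\end{proof}

\subsection{The relations as a quadratic equation}\label{quad}

Let $E$ be a finite dimensional $\G_N$-module. Give $\wedge V^*\otimes\End E$ the product $(\alpha\otimes\phi)(\alpha'\otimes\phi')=(\alpha\wedge\alpha')\otimes\phi\phi'$, and consider the graded subalgebra
$$
D(E)=(\wedge V^*\otimes\End E)^{\G_N}.
$$
An element $\rho$ of degree $1$ is an equivariant linear map $V\to\End E$, and $\rho^2(u,v)=[\rho(u),\rho(v)]$. We regard $\kappa$ as an element of degree $2$. The extensions of $E$ to an $\hh$-module are then exactly the solutions of
$$
\rho^2=\kappa .
$$

\begin{lem}\label{central}
For every $(k,c)$, the element $\kappa$ is central in $D(E)$.
\end{lem}

\begin{proof}
The term $\omega\otimes1$ is central. Let $s\in\mathcal S$, and let $A\subset V^*$ be the annihilator of $\Ker(1-s)$. Then $\dim A=2$, $\omega_s\in\wedge^2A$ and $(1-s)V^*\subset A$. Hence $\omega_s\wedge s\alpha=\omega_s\wedge\alpha$ for all $\alpha\in V^*$, and so for all $\alpha\in\wedge V^*$. An invariant element $\xi=\sum\alpha\otimes\phi$ also equals $\sum s\alpha\otimes s\phi s^{-1}$. Therefore
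$$
\xi\,(\omega_s\otimes s)=\sum(\omega_s\wedge s\alpha)\otimes s\phi=\sum(\omega_s\wedge\alpha)\otimes s\phi=(\omega_s\otimes s)\,\xi.\qedhere
$$
\end{proof}

Consequently a solution $\rho_0$ makes $D(E)$ a complex, with differential $d\xi=\rho_0\xi-(-1)^{\deg\xi}\xi\rho_0$. Indeed, $d^2\xi=\kappa\xi-\xi\kappa=0$.

\subsection{The rank one case}

Let $\rho_i\in(L^*\otimes\End Y_i)^\Gamma$ define the $B$-module $Y_i$. For $N=1$, the complex $D(Y_1\oplus\dots\oplus Y_r)$ is the direct sum of the three-term complexes
$$
K_{ij}=(\wedge L^*\otimes\Hom(Y_i,Y_j))^\Gamma,\qquad d\xi=\rho_j\xi-(-1)^{\deg\xi}\xi\rho_i .
$$

\begin{lem}\label{rankone}
(i) The complex $K_{ij}$ is acyclic for $i\ne j$. The classes of $1\otimes\Id$ and $\omega_L\otimes\Id$ form a basis of the cohomology of $K_{ii}$.

(ii) There are $z_1,\dots,z_r\in\C[\Gamma]$ with $\chi_j(z_i)=\delta_{ij}$.
\end{lem}

\begin{proof}
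Clearly $H^0(K_{ij})=\Hom_B(Y_i,Y_j)$. Also $H^1(K_{ij})=\Ext^1_B(Y_i,Y_j)$. Indeed, an extension splits over $\Gamma$, the matrix
$\left(\begin{smallmatrix}\rho_j&\xi\\0&\rho_i\end{smallmatrix}\right)$
satisfies the relation of $B$ exactly when $d\xi=0$, and changing the splitting changes $\xi$ by a coboundary.

The trace $\Tr(\eta\xi)\in\wedge^2L^*\cong\C$ pairs $K_{ji}^{2-n}$ perfectly with $K_{ij}^n$. It is symmetric in even degrees and skew in degree $1$. In particular $\dim K^1_{ii}$ is even. For $\eta\in K^0_{ji}$ and $\xi\in K^1_{ij}$ we get $\Tr(\eta\,d\xi)=-\Tr((d\eta)\,\xi)$, so $H^2(K_{ij})$ is dual to $\Hom_B(Y_j,Y_i)$. Computing the Euler characteristic of $K_{ij}$ from its terms and from its cohomology gives
\begin{equation}\label{euler}
\frac1{|\Gamma|}\sum_{\g\in\Gamma}(2-\Tr_L\g)\,\overline{\chi_i(\g)}\,\chi_j(\g)=2\delta_{ij}-\dim H^1(K_{ij}).
\end{equation}

Take $i=j$. The left side is $2\dim K_{ii}^0-\dim K_{ii}^1$, so it is even. It is also positive. Indeed, $\Tr_L\g<2$ for $\g\ne1$, and $\chi_i$ cannot vanish at all $\g\neq1$, because $\chi_i(\lambda)=\Tr_{Y_i}[x,y]=0$. The right side is at most $2$, so $H^1(K_{ii})=0$. For $i\ne j$ we have $H^1(K_{ij})=0$ by hypothesis. Since $\omega_L\otimes\Id$ pairs nontrivially with $1\otimes\Id$, this proves (i).

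The right side of (\ref{euler}) is now $2\delta_{ij}$, so (ii) holds with
$z_i=\frac1{2|\Gamma|}\sum_\g(2-\Tr_L\g)\,\overline{\chi_i(\g)}\,\g$.
\end{proof}

\noindent\textbf{Remark.} By (\ref{euler}), the hypothesis on $\Ext^1$ depends only on the characters $\chi_i$. If it holds at one $c_0$, it holds at every $c_0$ for which the $\Gamma$-modules $Y_i$ extend to irreducible modules.

\section{Proof of Theorem \ref{main}}

\subsection{The trace conditions}

Let $\wa=(a_1,\dots,a_N)$ be the word made of $N_1$ letters $1$, then $N_2$ letters $2$, and so on. Let $\wb$ run over the rearrangements of $\wa$. The group $S_N$ permutes them transitively, and the stabilizer of $\wa$ is $S_{\vn}$. Thus $\Ind_{S_{\vn}}^{S_N}W=\bigoplus_\wb W_\wb$ with $W_\wa=W$, and
$$
M_{c_0}=\bigoplus_\wb W_\wb\otimes Y_\wb,\qquad Y_\wb=Y_{b_1}\otimes\dots\otimes Y_{b_N}.
$$
Here $B^{\otimes N}$ acts on the $Y_\wb$, while $\sigma\in S_N$ maps $W_\wb$ to $W_{\sigma\wb}$ and permutes the tensor factors. The $Y_\wb$ are pairwise non-isomorphic irreducible $B^{\otimes N}$-modules. So a submodule of $M_{c_0}$ has the form $\bigoplus W'_\wb\otimes Y_\wb$, and it is determined by the $S_{\vn}$-submodule $W'_\wa\subset W$. Hence $M_{c_0}$ is irreducible.

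Put $D=D(M)$. Let $\rho_0\in D^1$ define $M_{c_0}$, and let $d$ be the corresponding differential. For $1\le p\le N$ and $F\in D^2$ set
$$
P_p=\prod_{t\ne p}(z_{a_t})_t\in\C[\Gamma^N],\qquad \tau_p(F)=\Tr_M\bigl(F(x_p,y_p)\,P_p\bigr).
$$
Two rearrangements that agree outside position $p$ are equal, so
\begin{equation}\label{select}
\prod_{t\ne p}\chi_{b_t}(z_{a_t})=\delta_{\wa\wb}.
\end{equation}

\begin{lem}\label{trace}
For all $\rho\in D^1$ and all $(k,c)$ we have
$$
\tau_p(\rho^2)=0,\qquad \tau_p(\kappa_{k,c})=\dim W\cdot h_{a_p}(k,c).
$$
Moreover $\tau_p(dD^1)=0$.
\end{lem}

\begin{proof}
By equivariance $P_p$ commutes with $\rho(x_p)$. So $\rho^2(x_p,y_p)P_p=[\rho(x_p),\rho(y_p)P_p]$ has trace zero. The last claim follows, since $d\beta=(\rho_0+\beta)^2-\rho_0^2-\beta^2$.

For $\kappa$ we use (\ref{R1}). Put $i=a_p$. By (\ref{select}), the trace of $\lambda_pP_p$ is $\dim W\cdot\chi_i(\lambda)$. The summand $W_\wb\otimes Y_\wb$ contributes to the trace of $s_{pq}\g_p\g_q^{-1}P_p$ only if $b_p=b_q$. In that case we apply, in positions $p$ and $q$, the identity $\Tr(\mathrm{flip}\circ(\phi\otimes\phi'))=\Tr(\phi\phi')$ with $\phi=\g$ and $\phi'=\g^{-1}z_{a_q}$. The contribution is
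$$
\Tr_{W_\wb}(s_{pq})\prod_{t\ne p}\chi_{b_t}(z_{a_t})=\Tr_{W_\wb}(s_{pq})\,\delta_{\wa\wb}.
$$
Therefore
$$
\tau_p(\kappa)=\dim W\cdot\chi_i(\lambda)+\frac k2|\Gamma|\sum_{q\ne p,\ a_q=i}\Tr_W(s_{pq}),
$$
which is $\dim W\cdot h_i(k,c)$ by Lemma \ref{rect}.
\end{proof}

\subsection{The linearized equation}

\begin{prop}\label{exact}
(i) If $\beta\in D^1$ and $d\beta=0$, then $\beta\in dD^0$.

(ii) If $F\in D^2$, $dF=0$ and $\tau_p(F)=0$ for all $p$, then $F\in dD^1$.
\end{prop}

\begin{proof}
Let $\widetilde D=(\wedge V^*\otimes\End M)^{\Gamma^N}$, so that $D=\widetilde D^{S_N}$. The formula for $d$ defines an $S_N$-equivariant operator on $\widetilde D$. In terms of the dual basis $x_p^*,y_p^*$ it reads
$$
d(\alpha\otimes\phi)=\sum_p\bigl((x_p^*\wedge\alpha)\otimes[\rho_0(x_p),\phi]+(y_p^*\wedge\alpha)\otimes[\rho_0(y_p),\phi]\bigr).
$$
The $p$-th term involves only position $p$. Since $\wedge V^*=(\wedge L^*)^{\otimes N}$, we obtain an isomorphism of complexes
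$$
\widetilde D=\bigoplus_{\wb,\wb'}\Hom(W_\wb,W_{\wb'})\otimes K_{b_1b'_1}\otimes\dots\otimes K_{b_Nb'_N}.
$$
Apply the K\"unneth formula for complexes of vector spaces, together with Lemma \ref{rankone}. The summands with $\wb\ne\wb'$ are acyclic, and $H^1(\widetilde D)=0$. The space of $2$-cocycles is $d\widetilde D^1\oplus T$, where $T$ is the $S_N$-stable space of elements
$$
e=\sum_{p,\wb}\omega_p\otimes(e_{p,\wb}\otimes\Id_{Y_\wb}),\qquad e_{p,\wb}\in\End W_\wb .
$$
Averaging over $S_N$ proves (i). It also shows that in (ii) we can write $F=d\beta+e$, with $\beta\in D^1$ and $e\in T^{S_N}$.

Invariance of $e$ means that $e_{\sigma p,\sigma\wb}=\sigma e_{p,\wb}\sigma^{-1}$. So $e_{p,\wa}$ commutes with the stabilizer of $p$ in $S_{\vn}$. This group acts irreducibly on $W$ by Lemma \ref{rect}, so $e_{p,\wa}$ is a scalar. By Lemma \ref{trace} and (\ref{select}),
$$
0=\tau_p(F)=\tau_p(e)=\dim Y_{a_p}\cdot\Tr_W(e_{p,\wa}).
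$$
Thus $e_{p,\wa}=0$ for all $p$, and $e=0$ by invariance.
\end{proof}

\subsection{The deformation}

Let $(R,\m)$ be a complete local Noetherian $\C$-algebra with residue field $\C$, and let $(k,c)\in C(\mathcal S)\otimes R$ reduce to $(0,c_0)$. A \emph{deformation} of $M_{c_0}$ with parameter $(k,c)$ is an $R$-free module over the $R$-algebra $\hh$, together with an identification of its reduction with $M_{c_0}$. Lifting this identification and averaging over $\G_N$, we may take the underlying $\G_N$-module to be $M\otimes R$. So deformations are the solutions $\rho\in D^1\otimes R$ of $\rho^2=\kappa$ with $\rho\equiv\rho_0\pmod\m$. Two of them are isomorphic when they are conjugate under $1+D^0\otimes\m$. Lemmas \ref{central} and \ref{trace} are polynomial identities, so they hold over $R$.

\begin{prop}\label{deform}
A deformation of $M_{c_0}$ with parameter $(k,c)$ exists if and only if $h_1(k,c)=\dots=h_r(k,c)=0$ in $R$. It is then unique up to isomorphism.
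\end{prop}

\begin{proof}
The condition is necessary by Lemma \ref{trace}. Assume that it holds. Suppose that $\rho\equiv\rho_0\pmod\m$ and that the error $F=\rho^2-\kappa$ vanishes modulo $\m^n$, where $n\ge1$. For $n=1$ we can take $\rho=\rho_0$. All congruences below are modulo $\m^{n+1}$. By Lemmas \ref{central} and \ref{trace},
$$
dF\equiv\rho F-F\rho=0,\qquad \tau_p(F)=0\quad\text{for all }p.
$$
Proposition \ref{exact}(ii), tensored with $\m^n/\m^{n+1}$, gives $\beta\in D^1\otimes\m^n$ with $F\equiv d\beta$. Then $(\rho-\beta)^2-\kappa\equiv F-d\beta\equiv0$. Iterating and passing to the limit, we get a solution.

Now let $\rho$ and $\rho'=\rho+\beta$ be two deformations, with $\beta\in D^1\otimes\m^n$ and $n\geq1$. Then $d\beta\equiv\rho'^2-\rho^2=0$. By Proposition \ref{exact}(i), $\beta\equiv d\xi$ for some $\xi\in D^0\otimes\m^n$. Hence $(1+\xi)\rho'(1+\xi)^{-1}\equiv\rho'-d\xi\equiv\rho$. Iterating, we obtain a convergent product that conjugates $\rho'$ to $\rho$.
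\end{proof}

We can now finish the proof of Theorem \ref{main}. The functions $h_i$ vanish at $(0,c_0)$, by Lemma \ref{trace} applied to $\rho_0$. They are linearly independent, because the $\chi_i$ are, by Lemma \ref{rankone}(ii). So $\HH$ has codimension $r$. Part (i) is Proposition \ref{deform}, the deformation along $\HH$ being the case where $R$ is the completed local ring of $\HH$ at $(0,c_0)$.

Lemma \ref{trace} shows that $f$ maps $X$ to $\HH$. Give $\widetilde X$ the scheme structure defined by $\rho^2=\kappa$, and let $R$ be Artinian. As $\widetilde X\to X$ is a principal $G$-bundle, an $R$-point of $X$ centered at $M_{c_0}$ is a parameter together with an isomorphism class of deformations. By Proposition \ref{deform}, $f$ maps these points bijectively to the $R$-points of $\HH$ centered at $(0,c_0)$. So $f$ is an isomorphism of formal neighborhoods, and its inverse is the deformation from (i). Hence $f$ is \'etale at $M_{c_0}$. In particular $X$ is smooth there, so nothing changes if $X$ is given its reduced structure. This proves (ii).

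Finally, $f$ is \'etale on an open neighborhood of $M_{c_0}$. \'Etale maps are open, so the image of this neighborhood is a nonempty Zariski open subset of $\HH$. This proves (iii). \qed

\end{document}
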